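\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}

\title[Counting abelian number fields by counting ideals]
{Counting abelian number fields by counting ideals}
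\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tavernier's asymptotic formula for abelian
extensions of a number field with bounded height and restricted ramification
type, including the positivity of the leading constant and the explicit
formulae for it. Once the ramification of non-minimal weight is fixed, the
extensions correspond to ideals in a product of cyclotomic extensions of the
base field, subject to a condition on their Artin symbols. These are counted
by Weber's theorem and a squarefree sieve. The proof needs no Poisson
summation, analytic continuation or Tauberian theorem, and it treats balanced
and unbalanced heights together.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Malle's conjecture \cite{Malle} predicts that the number of extensions of a
number field with given Galois group and discriminant at most $B$ grows like
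$cB^a(\log B)^{b-1}$. For abelian groups this is a theorem of Wright
\cite{Wright}, and Wood \cite{Wood} proved the analogue for a class of
orderings which includes the conductor. Loughran and Santens \cite{LS} have
predicted the constant $c$ for general height functions. Tavernier \cite{Tav}
established their prediction for abelian groups, while also restricting the
ramification type at all but finitely many places. The purpose of this paper
is to deduce her theorem directly from class field theory and the classical
count of ideals in a ray class.

\subsection{Heights and restricted ramification type}

Let $k$ be a number field with absolute Galois group $\Gamma_k$, and let $G$
be a finite abelian group, written additively. We regard an element of order
$e$ of the Galois module $G(-1)=\Hom(\varprojlim\mu_n,G)$ as an injective
homomorphism $\mu_e\to G$. Let $v\nmid|G|$ be a finite place, with uniformiser
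$\varpi$ and inertia group $I_v$. For $e$ dividing $|G|$ there is the
surjective tame character
\[
t_{v,e}:I_v\to\mu_e,\qquad \sigma\mapsto\sigma(\varpi^{1/e})/\varpi^{1/e}.
\]
If $\varphi_v\in\Hom(\Gamma_{k_v},G)$ and $\varphi_v(I_v)$ has order $e$, then
$\varphi_v|_{I_v}=\gamma\circ t_{v,e}$ for a unique $\gamma\in G(-1)$ of order
$e$. This is the \emph{ramification type} $\rho_v(\varphi_v)$.

A \emph{big height} is a product $H(\varphi)=\prod_vH_v(\varphi_v)$ of
functions $H_v:\Hom(\Gamma_{k_v},G)\to\RR_{>0}$ such that
\begin{equation}\label{eq:height}
H_v(\varphi_v)=q_v^{w(\rho_v(\varphi_v))}
\end{equation}
for almost all $v$. Here the \emph{weight} $w:G(-1)\to\RR$ is
Galois-invariant, vanishes at $0$ and is positive elsewhere.

Fix a non-empty Galois-stable set $R\subseteq G(-1)\setminus\{0\}$. Fix also a
finite set of places $S$ which contains the infinite places and the divisors
of $|G|$, and for which $\OO_S$ has trivial class group. We call $\varphi_v$
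\emph{allowed} if $v\in S$ or $\rho_v(\varphi_v)\in R\cup\{0\}$, and we call
$\varphi\in\Hom(\Gamma_k,G)$ allowed if every $\varphi_v$ is. Put
\[
a=\Big(\min_{\gamma\in R}w(\gamma)\Big)^{-1},\qquad
M=\{\gamma\in R:w(\gamma)=1/a\},\qquad b=|M/\Gamma_k|.
\]
Let $\langle M\rangle\subseteq G$ be the subgroup generated by the images of
the elements of $M$. The height is \emph{balanced} if $\langle M\rangle=G$.

To describe the leading constant, identify $\Hom(\Gamma_{k_v},G)$ with
$\Hom(k_v^\times,G)$ by the Artin map. The ramification type of $\chi_v$ and
its restriction to $\OO_v^\times$ then determine each other. Define a pairing
by $\langle\chi_v,u\otimes\xi\rangle=\xi(\chi_v(u))$ for $\xi\in G^\wedge$,
and set
\[
\XX=\left\{x\in k^\times\otimes G^\wedge:
\begin{array}{l}
\text{for almost all $v$, we have $\langle\chi_v,x\rangle=1$ for all}\\
\text{$\chi_v\in\Hom(k_v^\times,G)$ with $\rho_v(\chi_v)\in M\cup\{0\}$}
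\end{array}\right\}.
\]
Finally, let $T\supseteq S$ be a finite set outside which \eqref{eq:height}
holds. Put $U_v=k_v^\times$ for $v\in T$ and $U_v=\OO_v^\times$ for
$v\notin T$, and let $\XX_T$ be the finite group
$\XX\cap(\OO_T^\times\otimes G^\wedge)$.

\begin{thm}[Tavernier]\label{thm:main}
For every big height $H$ there is a constant $c>0$ such that
\[
\#\{\varphi\in\Hom(\Gamma_k,G):\varphi\text{ allowed},\ H(\varphi)\le B\}
\sim cB^a(\log B)^{b-1}.
\]
Moreover, the following hold.
\begin{enumerate}
\item With the finite places ordered by norm, $c$ is equal to
\begin{equation}\label{eq:euler}
\frac{a^{b-1}(\Res_{s=1}\zeta_k(s))^b}
{(b-1)!\,|\OO_k^\times\otimes G^\wedge|\,|G|^{|T_f|}}
\sum_{x\in\XX_T}\prod_v
\sum_{\substack{\chi_v\in\Hom(U_v,G)\\ \chi_v\text{ allowed}}}
\frac{\langle\chi_v,x\rangle}{H_v(\chi_v)^a\,\zeta_{k,v}(1)^b}.
\end{equation}
\item If $H$ is balanced, then $\XX_T=\XX$. In particular $\XX$ is finite.
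\item We have $c=\sum_\psi c_\psi$, where $\psi$ runs over the homomorphisms
$\Gamma_k\to G/\langle M\rangle$ which have an allowed lift $\tilde\psi$, and
$c_\psi>0$ is the leading constant for the allowed lifts of $\psi$. It is
given by the balanced case of \eqref{eq:euler} for the group
$\langle M\rangle$, with the height and the local conditions translated by
$\tilde\psi$.
\end{enumerate}
\end{thm}

This is \cite[Thm.~1.1]{Tav}, together with the two formulae to which that
statement refers. Parts (1) and (2) with $T=S$ give the formula in
\cite[Thm.~2.10]{Tav}, and part (3) is the one in \cite[Thm.~3.3]{Tav}. We
distinguish $T$ from $S$ because \eqref{eq:height} may fail at finitely many
places outside $S$.

The earlier proofs of such results over a general number field, as far as we
know, all study a generating Dirichlet series. The series is written as a sum
of Euler products, either by orthogonality of characters
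\cite{Wright,Wood,Gundlach} or by Poisson summation \cite{FLN,AO,DY,Tav,AB}.
The products are continued analytically by comparison with $L$-functions, and
a Tauberian theorem is applied. One must also rule out cancellation between
the products. By this method Alberts and O'Dorney \cite{AO} treat finite
Galois modules with frobenian local conditions and integral weights, and Darda
and Yasuda \cite{DY} treat arbitrary heights for commutative group schemes. In
\cite{Tav} the method is applied to balanced heights. The general case then
requires a lifting result, derived from the Greenberg--Wiles formula, and a
bound for the number of lifts of $\psi$ which is uniform in $\psi$.

We count the homomorphisms themselves. We fix the behaviour of $\varphi$ at
the places in $T$ and its ramification of non-minimal weight elsewhere, and
call these data the \emph{core} of $\varphi$. The remaining ramification is an
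ideal in a product of $b$ cyclotomic extensions of $k$, and class field theory
imposes only a condition on the Artin symbol of this ideal. The elementary
count of such ideals gives the asymptotic formula for each core, and the
trivial upper bound lets us sum over the cores. Thus $c$ appears as a sum of
non-negative terms, one of which is visibly positive. Parts (1) and (3) are
two ways of rearranging this sum. Like \cite{Tav}, we obtain no error term.

Several of the ingredients have been used before. Lemma~\ref{lem:cft} is the
starting point of Wright and Wood; see \cite[\S2.4]{Wood}. The description of
tame ramification by ideals of the \'etale algebra attached to $G(-1)$ goes
back to McCulloh \cite{McCulloh}, and was used for counting by Agboola
\cite{Agboola}, following Foster. The closest argument to ours is that of
Gundlach \cite[\S\S4--6]{Gundlach}. He counts abelian extensions by several
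invariants, some of which may be held fixed, and uses a truncated sieve like
the one in Proposition~\ref{prop:sieve} to reduce to the Wiener--Ikehara
theorem. Summation over fixed data by dominated convergence was used by
Koymans and Rome \cite{KR} and then in \cite{Tav}. Ray \cite{Ray} fixes the
non-minimal inertia when counting tame abelian extensions of $\QQ$ by
discriminant. Our contribution is the direct reduction to Weber's theorem,
which removes the Dirichlet series and the separate treatment of unbalanced
heights.

\subsection{Equidistribution}

The count by cores also gives the constant as a Tamagawa volume. Let $Y$ be
the restricted product of the finite sets of allowed
$\chi_v\in\Hom(k_v^\times,G)$, with respect to the subsets on which
$\rho_v\in M\cup\{0\}$. Let $\tau_v$ give the point $\chi_v$ mass
$|G|^{-1}H_v(\chi_v)^{-a}$. Following \cite{LS}, we equip $Y$ with the measure
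\[
\tau=(\Res_{s=1}\zeta_k(s))^b\prod_v\zeta_{k,v}(1)^{-b}\tau_v.
\]
Let $Y^{\XX}$ be the set of $y\in Y$ with $\prod_v\langle y_v,x\rangle=1$ for
all $x\in\XX$.

\begin{thm}\label{thm:equi}
Let $H$ be a big balanced height, and let $W\subseteq Y$ be a Borel set with
$\tau(\partial W)=0$. Then
\[
\lim_{B\to\infty}
\frac{\#\{\varphi:(\varphi_v)_v\in W,\ H(\varphi)\le B\}}{B^a(\log B)^{b-1}}
=\frac{a^{b-1}\,|G|\,|\XX|}{(b-1)!\,|\widehat G(k)|}\,\tau(W\cap Y^{\XX}).
\]
\end{thm}

In the language of stacks, $\XX$ is the partially unramified Brauer group of
$BG$ modulo constants and $Y^{\XX}$ is the Brauer--Manin set
\cite[Prop.~4.3]{Tav}. We neither use nor reprove this translation. Under it,
the case $W=Y$ is \cite[Thm.~1.3]{Tav}, and dividing by that case gives the
equidistribution statement \cite[Thm.~1.4]{Tav} for the family of allowed
homomorphisms.

\subsection{An example}

The method can be seen in the setting of \cite[Ex.~1.8(1)]{Tav}.

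\begin{exa}
Let $k=\QQ$ and $G=\ZZ/4\ZZ$. Give weight $1$ to the elements of order $4$ and
weight $2$ to the element of order $2$, and take $H_2=H_\infty=1$. A
homomorphism which is trivial at $2$ and $\infty$ amounts to an integer
$d\ge1$ and an ideal $\fa\subseteq\ZZ[i]$, with $d\,\Nm\fa$ odd and
squarefree, such that
\[
\Big(\frac{u}{\fa}\Big)_4=\Big(\frac{u}{d}\Big)_2\qquad\text{for }u=-1,2.
\]
Its core is $d$ and its height is $d^2\,\Nm\fa$. Since $-4=(1+i)^4$, these
equations force $d\equiv1\bmod4$. For each such $d$ they hold for a quarter of
the ideals $\fa$. The leading constant is therefore a sum of positive terms
over squarefree $d\equiv1\bmod 4$. Detecting this congruence by characters
produces the two Euler products found in \cite{Tav}.
\end{exa}

\subsection{Structure}

In \S\ref{sec:count} we prove the asymptotic formula and the positivity of
$c$. Parts (1)--(3) of Theorem~\ref{thm:main} are deduced in
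\S\ref{sec:constant}, and Theorem~\ref{thm:equi} in \S\ref{sec:equi}. Apart
from basic algebraic number theory and class field theory, we quote only
Weber's theorem \eqref{eq:weber} and Mertens' theorem \eqref{eq:mertens}. The
latter serves only to change convergence factors.

\subsection{Notation}

Homomorphisms of topological groups are continuous, ideals are non-zero and
integral, and ``almost all'' means all but finitely many. We fix embeddings
$\overline k\to\overline{k}_v$. Implied constants may depend on $k$, $G$, $H$
and $T$. We write
\begin{itemize}
\item $\AAA^\times$ for the ideles of $k$, and $q_v$ for the norm of a finite
place $v$;
\item $\OO_T$ for the ring of $T$-integers, and $T_f$ for the set of finite
places in $T$;
\item $\zeta_{k,v}(1)=(1-1/q_v)^{-1}$ for finite $v$, and $\zeta_{k,v}(1)=1$
for infinite $v$;
\item $G^\wedge=\Hom(G,S^1)$ and $\widehat G(k)=\Hom(G,k^\times)$;
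\item $(u/\fp)_e$ for the $e$th root of unity congruent to $u^{(\Nm\fp-1)/e}$
modulo $\fp$, extended multiplicatively in $\fp$.
\end{itemize}

\section{Counting number fields via ideals}\label{sec:count}

\subsection{Heights and class field theory}

We first absorb the local conditions into the height. Redefine
$H_v(\varphi_v)=\infty$ when $\varphi_v$ is not allowed, and
$w(\gamma)=\infty$ when $\gamma\notin R\cup\{0\}$. We then have to count all
$\varphi$ with $H(\varphi)\le B$.

From now on $H$ may be any big height for which $H_v$ and $w$ are permitted to
take the value $\infty$, provided that $w$ is finite at some non-zero element.
We set $\infty^{-a}=0$. The minimum of $w$ on $G(-1)\setminus\{0\}$ is $1/a$,
and $M$ is the set on which it is attained. The finite set $T$ contains the
infinite places, the divisors of $|G|$ and the places where \eqref{eq:height}
fails, and $\OO_T$ has trivial class group. Put
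\[
D=\bigoplus_v\Hom(U_v,G),\qquad A=\Hom(\OO_T^\times,G).
\]
The group $A$ is finite. For $\chi\in D$ define $[\chi]\in A$ by
$[\chi](u)=\sum_v\chi_v(u)$. For $v\notin T$ the local height depends only on
the restriction to $\OO_v^\times$, so $H(\chi)=\prod_vH_v(\chi_v)$ is defined
on all of $D$.

\begin{lem}\label{lem:cft}
The Artin map identifies $\Hom(\Gamma_k,G)$ with $\{\chi\in D:[\chi]=0\}$, and
this identification preserves heights.
\end{lem}

\begin{proof}
We have $\Hom(\Gamma_k,G)=\Hom(\AAA^\times/k^\times,G)$, compatibly with the
local Artin maps. Since $\OO_T$ has trivial class group,
$\AAA^\times/k^\times=(\prod_vU_v)/\OO_T^\times$. Finally,
$\Hom(\prod_vU_v,G)=D$.
\end{proof}

\subsection{Ramification of minimal weight}

Choose representatives $\gamma_i:\mu_{e_i}\hookrightarrow G$, for
$1\le i\le b$, of the Galois orbits in $M$. Put
\[
K_i=k(\mu_{e_i}),\qquad K=K_1\times\dots\times K_b.
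\]
An ideal of $K$ is a tuple $\fa=(\fa_1,\dots,\fa_b)$ of ideals of the $K_i$,
and its absolute norm is $\Nm\fa=\prod_i\Nm\fa_i$. The set of primes of $K$ is
the disjoint union of the sets of primes of the $K_i$. A prime $\fp$ above $v$
has \emph{degree one} if $\Nm\fp=q_v$. We call $\fa$ \emph{norm-squarefree} if
its relative norm $\prod_i\Nm_{K_i/k}\fa_i$ is squarefree, that is, if $\fa$
is a product of primes of degree one above distinct places of $k$.

\begin{lem}\label{lem:primes}
Let $v\notin T$. The primes of $K$ of degree one above $v$ are in bijection
with the $\chi_v\in\Hom(\OO_v^\times,G)$ such that $\rho_v(\chi_v)\in M$. A
prime $\fp$ of $K_i$ corresponds to
\[
\chi_\fp(u)=-\gamma_i\big((u/\fp)_{e_i}\big).
\]
\end{lem}

\begin{proof}
We treat one orbit at a time and drop the index $i$ from $\gamma_i$ and $e_i$.
A character whose type is conjugate to $\gamma$ has image of order $e$ and
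factors through the residue field, so it can exist only if $e\mid q_v-1$. The
same condition is necessary for $k(\mu_e)$ to have a prime of degree one above
$v$. We may therefore assume that it holds, so that $v$ splits completely in
$k(\mu_e)$.

Let $\fp$ be the prime determined by $\overline k\to\overline k_v$. By the
formula for the tame Hilbert symbol \cite[Ch.~V, (3.1) and (3.4)]{Neukirch},
the local Artin symbol of $u\in\OO_v^\times$ multiplies $\varpi^{1/e}$ by
$(u/\fp)_e^{-1}$. Hence $\chi_\fp$ has type $\gamma$. For
$\sigma\in\Gal(k(\mu_e)/k)$ we have $(u/\sigma\fp)_e=\sigma((u/\fp)_e)$, so
$\chi_{\sigma\fp}$ has type $\gamma\circ\sigma$. As $\sigma$ varies,
$\sigma\fp$ runs once through the primes above $v$. Since $\gamma$ is
injective, $\gamma\circ\sigma$ runs once through the orbit of $\gamma$. The
lemma follows, as a character of $\OO_v^\times$ is determined by its type.
\end{proof}

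For an ideal $\fa$ of $K$ prime to $T$, define $[\fa]\in A$ by
\[
[\fa](u)=\sum_i\gamma_i\big((u/\fa_i)_{e_i}\big).
\]
This class depends only on Artin symbols. Indeed, the Kummer extension
$L_i=K_i(u^{1/e_i}:u\in\OO_T^\times)$ of $K_i$ is finite, abelian and
unramified outside $T$, and $[\fa]$ is the image of the Artin symbols of the
$\fa_i$ under the homomorphism
\[
\theta:\prod_i\Gal(L_i/K_i)\to A,\qquad
\theta(\sigma_1,\dots,\sigma_b)(u)
=\sum_i\gamma_i\big(\sigma_i(u^{1/e_i})/u^{1/e_i}\big).
\]
We write $A_0$ for the image of $\theta$, so that $[\fa]\in A_0$ for every
$\fa$.

\begin{defi}
The \emph{core} of $\chi\in D$ is the element $\eta\in D$ obtained by
replacing $\chi_v$ by $0$ at each $v\notin T$ with $\rho_v(\chi_v)\in M$. A
\emph{core} is an element of $D$ which is equal to its own core. For a core
$\eta$ we put $T_\eta=T\cup\{v:\eta_v\ne0\}$.
\end{defi}

\begin{prop}\label{prop:param}
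The homomorphisms $\varphi\in\Hom(\Gamma_k,G)$ with a given core $\eta$ are in
bijection with the norm-squarefree ideals $\fa$ of $K$ which are prime to
$T_\eta$ and satisfy $[\fa]=[\eta]$. Under this bijection,
$H(\varphi)^a=H(\eta)^a\,\Nm\fa$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:primes}, the map
$\fa\mapsto\chi=\eta+\sum_{\fp\mid\fa}\chi_\fp$ is a bijection from the
norm-squarefree ideals prime to $T_\eta$ to the elements of $D$ with core
$\eta$. We have $[\chi]=[\eta]-[\fa]$, and $H_v(\chi_\fp)^a=q_v=\Nm\fp$ for
$\fp$ above $v$. Now apply Lemma~\ref{lem:cft}.
\end{proof}

\subsection{Counting ideals}

We use Weber's theorem in the following form. Let $L/F$ be a finite abelian
extension of number fields, let $\fm$ be an ideal of $F$ divisible by the
ramified primes, and let $\sigma\in\Gal(L/F)$. Then the number of ideals of
$F$ prime to $\fm$, with norm at most $X$ and Artin symbol $\sigma$, is
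asymptotic to
\begin{equation}\label{eq:weber}
\frac{\Res_{s=1}\zeta_F(s)}{[L:F]}
\prod_{\fp\mid\fm}\Big(1-\frac1{\Nm\fp}\Big)\,X.
\end{equation}
This holds because the Artin map is a surjection from the narrow ray class
group modulo a power of $\fm$ \cite[Ch.~X]{Lang}, and a lattice point count
shows that all ray classes have the same density
\cite[Ch.~VI, \S3, Thm.~3]{Lang}.

Let $m_v$ be the number of primes of $K$ of degree one above $v$, and put
\[
\kappa=\prod_i\Res_{s=1}\zeta_{K_i}(s),\qquad
\lambda_v=\prod_{\fp\mid v}\Big(1-\frac1{\Nm\fp}\Big),\qquad
P(X)=\frac{X(\log X)^{b-1}}{(b-1)!}.
\]
Here $\fp$ runs over primes of $K$, and $\lambda_v=1$ for infinite $v$. For a
finite set of places $\Sigma\supseteq T$ define
\[
\delta(\Sigma)=\kappa\prod_{v\in\Sigma}\lambda_v
\prod_{v\notin\Sigma}\lambda_v\Big(1+\frac{m_v}{q_v}\Big).
\]
The factors are positive, and those outside $\Sigma$ are $1+O(q_v^{-2})$. So
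the product converges absolutely and $\delta(\Sigma)>0$.

\begin{lem}\label{lem:ideals}
Let $\Sigma\supseteq T$ be finite and let $\alpha\in A_0$. Then
\begin{equation}\label{eq:ideals}
\#\{\fa\text{ prime to }\Sigma:[\fa]=\alpha,\ \Nm\fa\le X\}
\sim\frac{\kappa\prod_{v\in\Sigma}\lambda_v}{|A_0|}\,P(X).
\end{equation}
Moreover, for $X\ge2$ and $r\ge r_0>0$ we have
\begin{equation}\label{eq:upper}
\#\{\fa:\Nm\fa\le X/r\}\ll_{r_0}P(X)/r.
\end{equation}
\end{lem}

\begin{proof}
Suppose that two sets of ideals have counting functions
\[
C_1(X)\sim\beta_1X(\log X)^{j-1}/(j-1)!,\qquad C_2(X)\sim\beta_2X,
\]
with $\beta_1,\beta_2>0$. For every $\epsilon>0$ we have
$|C_2(z)-\beta_2z|\le\epsilon z+O_\epsilon(1)$. So, with $\fa$ running over
the first set, the number of pairs whose norms have product at most $X$ is
\[
\sum_{\Nm\fa\le X}C_2(X/\Nm\fa)
=(\beta_2+O(\epsilon))X\sum_{\Nm\fa\le X}\frac1{\Nm\fa}+O_\epsilon(C_1(X)).
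\]
By partial summation this is asymptotic to $\beta_1\beta_2X(\log X)^j/j!$.

Apply this $b-1$ times, starting from \eqref{eq:weber} for the extensions
$L_i/K_i$. The number of $\fa$ prime to $\Sigma$, with $\Nm\fa\le X$ and a
given tuple of Artin symbols, is asymptotic to
$P(X)\,\kappa\prod_{v\in\Sigma}\lambda_v/\prod_i[L_i:K_i]$. Summing over the
$\prod_i[L_i:K_i]/|A_0|$ tuples in $\theta^{-1}(\alpha)$ gives
\eqref{eq:ideals}.

In the same way, $K$ has $O(z(\log 2z)^{b-1})$ ideals of norm at most $z$ when
$z\ge1$. It has none when $z<1$. This gives \eqref{eq:upper}.
\end{proof}

\begin{prop}\label{prop:sieve}
Let $\Sigma\supseteq T$ be finite and let $\alpha\in A_0$. The number of
norm-squarefree ideals $\fa$ prime to $\Sigma$, with $[\fa]=\alpha$ and
$\Nm\fa\le X$, is asymptotic to $\delta(\Sigma)P(X)/|A_0|$.
\end{prop}

\begin{proof}
Let $\Sigma'\supseteq\Sigma$ be finite, and at first require the relative norm
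of $\fa$ to be squarefree only at the places in $\Sigma'$. Such an ideal is
uniquely a product $\fd\fa'$, where $\fd$ is norm-squarefree and supported
above $\Sigma'\setminus\Sigma$, and $\fa'$ is prime to $\Sigma'$. For each of
the finitely many $\fd$, count the $\fa'$ by \eqref{eq:ideals}, with class
$\alpha-[\fd]\in A_0$ and bound $X/\Nm\fd$. As
$P(X/\Nm\fd)\sim P(X)/\Nm\fd$, the total is asymptotic to
\[
\frac{\kappa\,P(X)}{|A_0|}\prod_{v\in\Sigma'}\lambda_v
\prod_{v\in\Sigma'\setminus\Sigma}\Big(1+\frac{m_v}{q_v}\Big).
\]
If one of these ideals is not norm-squarefree, then for some $v\notin\Sigma'$
it has a divisor of norm at least $q_v^2$ which is a product of at most two
primes above $v$. There are $O(1)$ such divisors for each $v$. By
\eqref{eq:upper} we have overcounted by
$O(P(X)\sum_{v\notin\Sigma'}q_v^{-2})$, with an implied constant independent
of $\Sigma'$. Now divide by $P(X)$, let $X\to\infty$, and then let $\Sigma'$
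exhaust the places of $k$.
\end{proof}

\subsection{The asymptotic formula}

For a core $\eta$, put
\begin{equation}\label{eq:ceta}
c_\eta=\frac{a^{b-1}}{(b-1)!}\cdot\frac{\delta(T_\eta)}{|A_0|\,H(\eta)^a}
\quad\text{if }[\eta]\in A_0,\qquad c_\eta=0\quad\text{otherwise}.
\end{equation}

\begin{thm}\label{thm:cores}
For every set $E$ of cores,
\[
\lim_{B\to\infty}
\frac{\#\{\varphi\in\Hom(\Gamma_k,G)\text{ with core in }E:H(\varphi)\le B\}}
{B^a(\log B)^{b-1}}=\sum_{\eta\in E}c_\eta<\infty.
\]
\end{thm}

\begin{proof}
We may discard the cores of infinite height. For $E=\{\eta\}$, the result
follows from Propositions~\ref{prop:param} and~\ref{prop:sieve} with
$X=B^a/H(\eta)^a$; if $[\eta]\notin A_0$ there is nothing to count.

Choose $\epsilon>0$ such that $aw(\gamma)\ge1+\epsilon$ for all
$\gamma\notin M\cup\{0\}$. Each $\Hom(U_v,G)$ is finite, and has at most $|G|$
elements if $v\notin T$. Summing over all cores, we get
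\begin{equation}\label{eq:summable}
\sum_\eta H(\eta)^{-a}\ll\prod_{v\notin T}\big(1+|G|q_v^{-1-\epsilon}\big)
<\infty.
\end{equation}
In particular $H(\eta)$ is bounded away from $0$. By
Proposition~\ref{prop:param} and \eqref{eq:upper}, the number of $\varphi$
with core $\eta$ and height at most $B$ is
$O(H(\eta)^{-a}B^a(\log B)^{b-1})$, uniformly in $\eta$ and in $B^a\ge2$. The
theorem follows by dominated convergence.
\end{proof}

Taking for $E$ the set of all cores proves the asymptotic formula of
Theorem~\ref{thm:main}, with
\[
c=\sum_\eta c_\eta.
\]
The core $\eta=0$ is allowed, so it has finite height, and its class lies in
$A_0$. Hence $c\ge c_0>0$.

\section{The leading constant}\label{sec:constant}

\subsection{The group \texorpdfstring{$\XX$}{X}}

As $\OO_T$ has trivial class group, the valuations give a split exact sequence
\begin{equation}\label{eq:split}
1\to\OO_T^\times\to k^\times\to\bigoplus_{v\notin T}\ZZ\to0.
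\end{equation}
Thus $\OO_T^\times\otimes G^\wedge$ is a subgroup of
$k^\times\otimes G^\wedge$. The pairing
$\langle\alpha,u\otimes\xi\rangle=\xi(\alpha(u))$ identifies it with the dual
of $A$. The following lemma contains part (2) of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:dual}
The group $\XX_T$ is the annihilator of $A_0$. If $H$ is balanced, then
$\XX=\XX_T$.
\end{lem}

\begin{proof}
Let $x\in\OO_T^\times\otimes G^\wedge$. By Lemma~\ref{lem:primes}, we have
$x\in\XX$ if and only if, for some finite $\Sigma\supseteq T$, it annihilates
$[\fp]$ for all primes $\fp$ of degree one outside $\Sigma$. By
Proposition~\ref{prop:sieve} these classes generate $A_0$, whatever $\Sigma$
is. This proves the first claim.

Now let $H$ be balanced and let $x\in\XX$. Choose a finite $T'\supseteq T$
with $x\in\XX_{T'}$. Then $x$ annihilates the group $A_0'$ defined using $T'$
in place of $T$. Let $v\notin T$. The inertia group $I_v$ fixes $K_i$, and
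$\sigma\in I_v$ multiplies $u^{1/e_i}$ by $t_{v,e_i}(\sigma)^{v(u)}$ for every
$u\in k^\times$. So $A_0'$ contains the homomorphism $u\mapsto v(u)g$ for
every $g$ in the image of some $\gamma_i$. These images generate $G$, so the
same holds for all $g\in G$. Hence $x$ lies in the kernel of
$v\otimes1:k^\times\otimes G^\wedge\to G^\wedge$ for every $v\notin T$, and
\eqref{eq:split} gives $x\in\OO_T^\times\otimes G^\wedge$.
\end{proof}

\subsection{Sums of Euler products}

For $x\in\XX_T$ put
\[
F_v(x)=\sum_{\chi_v\in\Hom(U_v,G)}\frac{\langle\chi_v,x\rangle}{H_v(\chi_v)^a}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Lemma~\ref{lem:dual}, the sum $\sum_{x\in\XX_T}\langle[\eta],x\rangle$ is
$|A|/|A_0|$ if $[\eta]\in A_0$, and is $0$ otherwise. So \eqref{eq:ceta} gives
\[
c=\frac{a^{b-1}\,\delta(T)}{(b-1)!\,|A|}\sum_{x\in\XX_T}\sum_\eta
\frac{\langle[\eta],x\rangle}{H(\eta)^a}
\prod_{v\in T_\eta\setminus T}\Big(1+\frac{m_v}{q_v}\Big)^{-1}.
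\]
The inner sum converges absolutely by \eqref{eq:summable}, and factors over
the places. Its factor at $v\in T$ is $F_v(x)$. For $v\notin T$, the
characters with type in $M\cup\{0\}$ pair trivially with $x$, so they
contribute $1+m_v/q_v$ to $F_v(x)$. The factor at such a place is therefore
\[
1+\frac{F_v(x)-(1+m_v/q_v)}{1+m_v/q_v}=\frac{F_v(x)}{1+m_v/q_v}.
\]
Inserting the definition of $\delta(T)$, we obtain a finite sum of absolutely
convergent products,
\begin{equation}\label{eq:absolute}
c=\frac{a^{b-1}\,\kappa}{(b-1)!\,|A|}\sum_{x\in\XX_T}\prod_v\lambda_vF_v(x).
\end{equation}
Here $|A|=|\OO_k^\times\otimes G^\wedge|\,|G|^{|T_f|}$, because
$\OO_T^\times\cong\OO_k^\times\times\ZZ^{|T_f|}$.

It remains to change the convergence factors. Mertens' theorem for a number
field $F$ \cite[Thm.~2]{Rosen} states that
\begin{equation}\label{eq:mertens}
\Res_{s=1}\zeta_F(s)\prod_{\Nm\fp\le z}\Big(1-\frac1{\Nm\fp}\Big)
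\sim\frac{\exp(-\gamma_{\mathrm E})}{\log z},
\end{equation}
where $\gamma_{\mathrm E}$ is Euler's constant. We apply this to $k$ and to
each $K_i$. For a prime $\fp$ of $K_i$ above $v$ we may replace the condition
$\Nm\fp\le z$ by $q_v\le z$, since $\sum1/\Nm\fp$ converges over the primes of
degree greater than one. Hence
\begin{equation}\label{eq:factors}
\kappa\prod_{q_v\le z}\lambda_v\sim
(\Res_{s=1}\zeta_k(s))^b\prod_{q_v\le z}\zeta_{k,v}(1)^{-b},
\end{equation}
which turns \eqref{eq:absolute} into \eqref{eq:euler}.
\end{proof}

This proof and Lemma~\ref{lem:dual} apply to every height considered in
\S\ref{sec:count}, if ``allowed'' is read as ``of finite local height''.

\subsection{The sum over fibres}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By Propositions~\ref{prop:param} and~\ref{prop:sieve}, we have $c_\eta>0$
exactly when $\eta$ is the core of an allowed homomorphism. Each $\chi_\fp$
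takes values in $\langle M\rangle$, so all homomorphisms with a given core
induce the same $\psi:\Gamma_k\to G/\langle M\rangle$. The cores with
$c_\eta>0$ are thus partitioned into non-empty sets $E_\psi$, one for each
$\psi$ with an allowed lift. Put $c_\psi=\sum_{\eta\in E_\psi}c_\eta>0$. Then
$c=\sum_\psi c_\psi$, and by Theorem~\ref{thm:cores} the number of allowed
lifts of $\psi$ of height at most $B$ is asymptotic to
$c_\psi B^a(\log B)^{b-1}$.

The lifts of $\psi$ are the maps $\tilde\psi+\nu$ with
$\nu\in\Hom(\Gamma_k,\langle M\rangle)$. As $\tilde\psi$ is unramified almost
everywhere, the functions $\nu_v\mapsto H_v(\tilde\psi_v+\nu_v)$ define a
height for the group $\langle M\rangle$, in the sense of \S\ref{sec:count},
whose weight is the restriction of $w$. It has the same $M$, $a$ and $b$, and
is therefore balanced. Parts (1) and (2) for this height, with $T$ enlarged by
the places where $\tilde\psi$ ramifies, give the formula for $c_\psi$.
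\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Equidistribution}\label{sec:equi}

We finish by recognising each $c_\eta$ as a volume.

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
For a core $\eta$ of finite height, let $Y_\eta$ be the set of $y\in Y$ such
that $y_v|_{U_v}=\eta_v$ for $v\in T_\eta$ and $\rho_v(y_v)\in M\cup\{0\}$ for
$v\notin T_\eta$. These open sets partition $Y$, and a global homomorphism
lies in $Y_\eta$ exactly when its core is $\eta$. Each character of
$\OO_v^\times$ has $|G|$ extensions to $k_v^\times$, so \eqref{eq:factors}
gives
\[
\tau(Y_\eta)=|G|^{-|T|}\,\delta(T_\eta)\,H(\eta)^{-a}.
\]
By Lemma~\ref{lem:dual}, we have
$\prod_v\langle y_v,x\rangle=\langle[\eta],x\rangle$ for $y\in Y_\eta$ and
$x\in\XX$. Thus $Y_\eta$ is contained in $Y^{\XX}$ if $[\eta]\in A_0$, and is
disjoint from it otherwise. The same lemma and the unit theorem give
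$|A_0|\,|\XX|=|A|=|\widehat G(k)|\,|G|^{|T|-1}$. Write $\omega(W)$ for the
right-hand side of the formula in Theorem~\ref{thm:equi}. Comparing with
\eqref{eq:ceta}, we find that $\omega(Y_\eta)=c_\eta$. By
Theorem~\ref{thm:cores}, the measure $\omega$ is finite and the required limit
holds for every union of sets $Y_\eta$, including $Y$ itself.

Now let $T$ increase through a sequence which exhausts the places of $k$. The
partitions become finer, and the parts containing a given point form a basis
of its neighbourhoods. Every open set $V$ is therefore an increasing union of
sets for which the limit is known. So the lower limit of the normalised count
in $V$ is at least $\omega(V)$. Applying this to the interior $W^\circ$ and to
$Y\setminus\overline W$, we see that the lower and upper limits for $W$ lie
between $\omega(W^\circ)$ and $\omega(\overline W)$. These are equal because
$\tau(\partial W)=0$.
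\end{proof}

\end{document}
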